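\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmrk}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Geometry of the Fastest Rydberg Blockade Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The standard two-qubit gate for neutral atoms is produced by one laser pulse that drives two-level systems with coupling constants $1$ and $\sqrt2$. The shortest such pulse has been sought numerically. We treat it as a sub-Riemannian geodesic for a 2-linkage with links of imaginary length. We prove that the shortest pulse is unique up to the obvious symmetries, and we single it out among all the geodesics, which are soliton curves, by an oscillation property. We also prove that its duration exceeds $7.6105$, in units of the inverse maximal Rabi frequency. The best pulse found numerically has duration $7.612$.
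\end{abstract}

\tableofcontents

\section{Introduction} \label{sect:intro}

Arrays of neutral atoms have become one of the leading platforms for quantum computing. Their two-qubit gates rely on the effect known as the Rydberg blockade \cite{Ja}, and behind these gates stands a control problem that takes a few lines to state.

Each of two atoms stores a qubit in the states $|0\rangle,|1\rangle$. One laser shines on both atoms and couples $|1\rangle$ to an excited state $|r\rangle$. The control is its complex Rabi frequency $\Omega(t)$, the \emph{pulse}. The units are such that $|\Omega|\le 1$, and the phase of $\Omega$ is unrestricted. The blockade, assumed to be perfect, forbids the state $|rr\rangle$. As a result, $|00\rangle$ stays put, and each of the other three basis states belongs to a two-level system
\begin{equation} \label{eq:sch}
i\dot U_t=\lambda H(t)\,U_t,\qquad U_0=I,\qquad H=\frac12\begin{pmatrix}0&\Omega\\ \bar\Omega&0\end{pmatrix},
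\end{equation}
where $\lambda=1$ for $|01\rangle$ and $|10\rangle$, and $\lambda=\sqrt2$ for $|11\rangle$.

Let $A(\lambda^2)$ be the upper left entry of $U_T$, where $T$ is the duration of the pulse. The pulse produces the controlled-$Z$ gate, up to single-qubit phases, exactly when
\begin{equation} \label{eq:CZ}
|A(1)|=1,\qquad A(2)=-A(1)^2.
\end{equation}
We call it a \emph{CZ pulse} in this case. What is the least duration $T_*$ of a CZ pulse, and which pulses attain it?

Levine et al.\ \cite{Le} constructed a CZ pulse with $T\approx 8.585$. Jandura and Pupillo \cite{JP} took up the minimum time problem. By numerical optimization they found a pulse with $T\approx 7.612$, and they reproduced it from the equations of the Pontryagin maximum principle. It is now known as ``the time-optimal gate'', and its close variants are used in experiments \cite{Ev}. Astolfi, Jandura, and Pupillo \cite{AJP} classified the extremals and showed that, along the normal ones, the derivative of the phase moves like a particle in a quartic potential.

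These results consist of necessary conditions and numerical searches. To our knowledge, they have not been complemented by a proof that a substantially faster pulse does not exist, or that the fastest one is unique.

We prove that there is exactly one shortest CZ pulse, up to a constant phase and complex conjugation. We give a necessary and sufficient condition for a pulse to be the shortest one, and we show that
$$T_*>7.6105.$$
Thus the pulse of \cite{JP} cannot be shortened by more than about $0.02\%$. The value $7.612$ itself remains a numerical result of \cite{JP}. We do not reprove it, and none of our proofs uses it.

Our starting point is the work of Perline and Tabachnikov \cite{PT}, which builds on \cite{2D}. They attach two bicycles of lengths $\ell_1,\ell_2$ to a common front wheel and minimize the length of the front track. The Hamiltonian formalism expresses the curvature of this track as a sum of two momenta with the weights $\ell_j^{-2}$, and the track turns out to be a soliton curve of the planar filament equation.

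Now, up to a change of basis, (\ref{eq:sch}) is the linear form of the bicycle equation \cite{BLPT}, for the front track $\int\Omega\,dt$ and the imaginary length $\ell=1/(i\lambda)$. So the gate is a 2-linkage, and its geodesics are again soliton curves.

Knowing the geodesics does not tell us which one is the shortest. For that, we attach links of \emph{all} lengths to the front wheel, that is, we regard $A$ as an entire function. The soliton equation becomes an algebraic relation between the entries of $U_T$. This relation supplies the coefficients of an interpolation formula that bounds the duration of every competing pulse.

Two further ideas are borrowed. Interpolation with alternating signs goes back to Chebyshev and to M.~Riesz's proof of Bernstein's inequality, see \cite{Bo}. The passage from polynomials to pulses is the factorization theorem of quantum signal processing \cite{LYC,GSLW}; see \cite{MMLW} for other uses of that theory in quantum control, and \cite{DLLS} for related minimax problems.

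The paper is laid out as follows. Section \ref{sect:review} reviews the functions attached to a pulse. In Section \ref{sect:geod} we rule out the singular curves and derive the geodesic equation.

Section \ref{sect:interp} contains the interpolation formula. In Section \ref{sect:test} we use it to show that a geodesic with a certain oscillation property beats every other pulse (Theorem \ref{thm:test}).

It remains to prove that such a geodesic exists. In Section \ref{sect:poly} we solve a polynomial version of the problem, and in Section \ref{sect:uniq} we pass to the limit, obtaining the uniqueness of the shortest pulse (Theorem \ref{thm:main}).

Section \ref{sect:bound} gives the explicit lower bound (Theorem \ref{thm:bound}). It is the only place where numerical values enter, and they can be checked with a calculator. Section \ref{sect:concl} lists some open questions.

\section{Review of pulses and their amplitudes} \label{sect:review}

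A \emph{pulse} of duration $T$ is a measurable function $\Omega:[0,T]\to\C$ with $|\Omega|\le1$. Extended by zero, it is also a pulse of any longer duration. It is \emph{regular} if $\Omega=e^{i\varphi}$ with a smooth $\varphi$; then $\kappa=\dot\varphi$ is the curvature of the front track. We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, and $f^*(x)=\overline{f(\bar x)}$.

Consider (\ref{eq:sch}) for all $\lambda\in\C$, and set $x=\lambda^2$. Since $\sigma_3H\sigma_3=-H$, and $U_t\in SU(2)$ for real $\lambda$, we have
$$
U_T(\lambda)=\begin{pmatrix}A(x)&\lambda B(x)\\ -\lambda B^*(x)&A^*(x)\end{pmatrix},\qquad AA^*+xBB^*=1,
$$
with entire functions $A$ and $B$. In particular, $A(0)=1$, and $|A|\le1$ on $[0,\infty)$. We call $A$ the \emph{amplitude} of the pulse.

By Gronwall's inequality, the propagator over a time interval of length $t$ and its inverse have norm at most $e^{t|\Im\lambda|/2}$. Hence $A$ and $B$ have order at most $1/2$, and by Hadamard's theorem they are determined by their zeros up to constant factors. If pulses of bounded duration converge in the weak-$*$ topology of $L^\infty$, then their propagators converge locally uniformly in $\lambda$.

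Replacing $\Omega$ by $e^{i\alpha}\Omega$ preserves $A$ and multiplies $B$ by $e^{i\alpha}$. Replacing it by $\bar\Omega$ changes $A$ to $A^*$. Pulses related by these two operations are called \emph{equivalent}. The reversed pulse $\bar\Omega(T-t)$ has the transposed propagator, and hence the same amplitude.

\begin{lemma} \label{lm:asym}
For a regular pulse there is a constant $c$ with $|c|=1$ such that
$$
\lambda B(\lambda^2)=c\sin(\lambda T/2)+O\big(|\lambda|^{-1}e^{T|\Im\lambda|/2}\big),\qquad |\lambda|\to\infty.
$$
\end{lemma}

\begin{proof}
The matrix $V_t=e^{-i\varphi(t)\sigma_3/2}U_te^{i\varphi(0)\sigma_3/2}$ satisfies
\begin{equation} \label{eq:rot}
i\dot V=\tfrac12(\lambda\sigma_1+\kappa\sigma_3)V,\qquad V_0=I.
\end{equation}
The substitution $V=(I+\frac{i\kappa}{2\lambda}\sigma_2)\tilde V$ turns the coefficient into $\frac\lambda2\sigma_1+O(|\lambda|^{-1})$. By Gronwall's inequality, $V_T$ equals $e^{-i\lambda T\sigma_1/2}$ up to the stated error.
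\end{proof}

The next proof is the Liouville argument of inverse spectral theory, compare \cite{Be}.

\begin{lemma} \label{lm:det}
Let $\Omega$ be a regular pulse for which $B$ has only real zeros. Then every pulse $\tilde\Omega$ with the same duration and amplitude equals $e^{i\alpha}\Omega$ for a constant $\alpha$.
\end{lemma}

\begin{proof}
We have $\tilde B\tilde B^*=BB^*$, so $\tilde B$ and $B$ have the same zeros, and they differ by a factor of modulus one. After changing the phase of $\tilde\Omega$, we have $\tilde U_T=U_T$.

Let $\eta=|\Im\lambda|$. Lemma \ref{lm:asym} and the bound $\|U_T\|\ge1$ give $\|U_T\|\ge C^{-1}e^{T\eta/2}$ for all $\lambda$. Hence there is $K(\lambda)\in SU(2)$ such that the second column of $U_TK$ has norm at most $Ce^{-T\eta/2}$. Propagating back from time $T$, we see that the second columns of $U_tK$ and $\tilde U_tK$ have norm at most $Ce^{-t\eta/2}$. Their first columns have norm at most $e^{t\eta/2}$.

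Each entry of $U_t\tilde U_t^{-1}=(U_tK)(\tilde U_tK)^{-1}$ is a sum of two products, in which an entry of a first column multiplies an entry of a second column. So this entire function of $\lambda$ is bounded, and it equals its value $I$ at $\lambda=0$. Thus $\tilde U_t=U_t$ for all $t$, and $\tilde\Omega=\Omega$.
\end{proof}

We also need the following result, \cite[Theorem 3]{GSLW}; see also \cite{LYC}.

\begin{thm} \label{thm:qsp}
Let $\mathcal P$ be an even complex polynomial of degree at most $2n$, and $\mathcal Q$ an odd one of degree at most $2n-1$, with $|\mathcal P(u)|^2+(1-u^2)|\mathcal Q(u)|^2=1$ on $[-1,1]$. Then there are real $\phi_0,\dots,\phi_{2n}$ such that $\mathcal P(\cos\vartheta)$ is the upper left entry of
$e^{i\phi_0\sigma_3}\prod_{j=1}^{2n}\big(e^{i\vartheta\sigma_1}e^{i\phi_j\sigma_3}\big)$.
\end{thm}

Call a pulse an \emph{$(n,L)$-staircase} if it consists of $2n$ pieces of duration $2/\sqrt L$, on each of which $\Omega$ is a constant of modulus one. Its duration is $4n/\sqrt L$.

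\begin{cor} \label{cor:stair}
The amplitude of an $(n,L)$-staircase has the form
$$A(\lambda^2)=f\big(L\sin^2(\lambda/\sqrt L)\big),$$
where $f$ is a polynomial of degree at most $n$ with $|f|\le1$ on $[0,L]$. Conversely, a polynomial $f$ of degree at most $n$ arises in this way if $f(0)=1$ and $1-ff^*=x(1-x/L)\beta^2$ for a real polynomial $\beta$.
\end{cor}

\begin{proof}
Each piece contributes a factor $\cos\vartheta-2iH\sin\vartheta$ with $\vartheta=\lambda/\sqrt L$, which gives the first claim. For the second, apply Theorem \ref{thm:qsp} to $\mathcal P(u)=f(L-Lu^2)$ and $\mathcal Q(u)=\sqrt L\,u\,\beta(L-Lu^2)$. The diagonal factors multiply to $I$ because $\mathcal P(1)=1$. Moving them to one side leaves the propagator of a staircase.
\end{proof}

\section{Singular curves and geodesic equations} \label{sect:geod}

Set $\lambda_j=\sqrt j$. The pair $(U_t(\lambda_1),U_t(\lambda_2))$ is a curve in $SU(2)\times SU(2)$, tangent to the right-invariant distribution spanned by $i(\sigma_j,\sqrt2\sigma_j)$, $j=1,2$. Brackets produce $i(\sigma_3,2\sigma_3)$ and $i(\sigma_j,2\sqrt2\sigma_j)$, so the whole Lie algebra is generated.

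Therefore CZ pulses exist, by the Chow--Rashevskii theorem, and a shortest one exists by weak-$*$ compactness. It has $|\Omega|=1$ almost everywhere, since otherwise the arc length parameterization of the front track would be faster.

The next statement is the counterpart of the curvature computation in \cite{PT}. The differential equation is the quartic oscillator of \cite{AJP}.

\begin{prop} \label{prop:geod}
A shortest CZ pulse is regular, $\kappa(0)=\kappa(T)=0$, and
\begin{equation} \label{eq:ring}
\ddot\kappa+\tfrac12\kappa^3+a\kappa+b=0
\end{equation}
for some real constants $a,b$.
\end{prop}

\begin{proof}
The maximum principle \cite{AS} provides two traceless Hermitian matrices
$$
M_j(t)=U_t(\lambda_j)M_j(0)U_t(\lambda_j)^{-1}=\begin{pmatrix}z_j&\mu_j\\ \bar\mu_j&-z_j\end{pmatrix},
$$
not both zero, such that $\Omega(t)$ maximizes $\Re(\bar\Omega\zeta)$, where $\zeta=\mu_1+\sqrt2\mu_2$. We have
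$$
\dot z_j=\lambda_j\Im(\Omega\bar\mu_j),\qquad \dot\mu_j=i\lambda_j\Omega z_j,\qquad \dot\zeta=i\Omega(z_1+2z_2).
$$
Since $\bar\Omega\zeta$ is real, $|\zeta|$ and $z_1+z_2$ are constant.

Consider first a singular curve, $\zeta\equiv0$. Then $z_1+2z_2=0$, so $z_1$ and $z_2$ are constant, and so is $|\mu_1|$. If $\mu_1$ were zero, both matrices would vanish. Hence $\Omega=\pm\mu_1/|\mu_1|$, and the equation for $\mu_1$ gives $\Omega=\dot\tau\,e^{i(\varphi_0+\delta\tau)}$, where $\delta$ is constant and $\dot\tau=\pm1$. So the final propagator is that of a regular pulse of some duration $T'$ with constant $\kappa$.

For such a pulse, (\ref{eq:rot}) and $|A(j)|=1$ give $T'\sqrt{j+\kappa^2}=2\pi n_j$ and $A(j)=(-1)^{n_j}e^{i\kappa T'/2}$ for $j=1,2$, with integers $n_j$. Then (\ref{eq:CZ}) gives $\kappa T'=2\pi n_0$ with $n_0+n_2$ odd. This contradicts $n_0^2+n_2^2=2n_1^2$.

Thus we may assume that $|\zeta|=1$. Then $\Omega=\zeta$ is smooth, and
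$$\kappa=z_1+2z_2.$$
The target is the curve $\theta\mapsto(e^{i\theta\sigma_3},-e^{2i\theta\sigma_3})$, and the transversality condition reads $\kappa(T)=0$. Since both final matrices are diagonal, $z_j(0)=z_j(T)$, and so $\kappa(0)=0$.

Finally, let $\xi=\bar\Omega(\mu_1+2\sqrt2\mu_2)-3$ and $b=-2(z_1+z_2)$. Then $\dot\kappa=-\Im\xi$ and $\dot\xi=i(b-\kappa\xi)$. The real part of the last equation shows that $\Re\xi+\kappa^2/2$ is a constant, $-a$. The imaginary part is (\ref{eq:ring}).
\end{proof}

Curves satisfying (\ref{eq:ring}) are called buckled rings, and they are solitons of the planar filament equation \cite{BLPT}. We use this through the following relation, valid for links of all lengths at once.

\begin{prop} \label{prop:lax}
Let a regular pulse satisfy (\ref{eq:ring}), with $\kappa(T-t)=\kappa(t)$, $\kappa(0)=0$, and $\varphi(T/2)=0$. Then
\begin{equation} \label{eq:lax}
pA-p^*A^*=2bB,\qquad\text{where}\quad p(x)=\Omega(0)\big(x-a-i\dot\kappa(0)\big).
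\end{equation}
\end{prop}

\begin{proof}
Set
$$
p_t=\Omega\,\big(x-a-\tfrac12\kappa^2-i\dot\kappa\big),\qquad Z_t=\kappa x+b,\qquad X_t=\begin{pmatrix}Z_t&\lambda p_t\\ \lambda p_t^*&-Z_t\end{pmatrix}.
$$
By (\ref{eq:ring}), $\dot p_t=i\Omega Z_t$ and $\dot Z_t=x\Im(\Omega\bar p_t)$ for real $x$. That is, $i\dot X=[\lambda H,X]$, and so $X_TU_T=U_TX_0$. The assumptions give $Z_0=Z_T=b$, $p_0=p$, and $p_T=p^*$. Comparing the upper right entries, we obtain (\ref{eq:lax}).
\end{proof}

\section{Interpolation with alternating signs} \label{sect:interp}

If $A$ is the amplitude of a CZ pulse, then $f=\overline{A(1)}A$ satisfies
\begin{gather}
f(0)=-\bar v,\qquad f(1)=1,\qquad f(2)=v,\qquad |v|=1, \label{eq:val}\\
\Re f'(1)=0,\qquad \Re\big(\bar vf'(2)\big)=0, \label{eq:der}
\end{gather}
with $v=-A(1)$. Conditions (\ref{eq:der}) hold because $|f|$ has local maxima at $1$ and $2$. We always write $y=\Re v$. The number $v$ is not prescribed, and for this reason the problem is not convex.

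Consider finitely or infinitely many \emph{nodes} $2<x_3<x_4<\cdots$ with $\sum1/x_k<\infty$. Set
$$
\omega(x)=\prod_k\Big(1-\frac x{x_k}\Big),\qquad h(x)=\frac1{x\,\omega(x)},\qquad h_j=h(j),\qquad u_j=\sum_k\frac1{x_k-j}
$$
for $j=1,2$. Then $h_1\ge1$, $h_2\ge\frac12$, $h'(1)=h_1(u_1-1)$, and $h'(2)=h_2(u_2-\frac12)$. The residue of $h$ at $x_k$ is $(-1)^km_k$ with $m_k>0$. Let
$$
w_k=\frac{m_k}{(x_k-1)^2(x_k-2)^2},
$$
and assume that $\sum w_kx_k<\infty$.

Call an entire function $f$ \emph{admissible} for these nodes if the values $f_k=f(x_k)$ are bounded, and $f/\omega=O(|x|^{5/2})$ on a sequence of concentric circles with radii tending to infinity. If the nodes are $x_3,\dots,x_n$, then all polynomials of degree at most $n$ are admissible.

\begin{lemma} \label{lm:res}
If $f$ is admissible and $g=hf$, then
\begin{align}
g(2)-g(1)-g'(1)&=\tfrac12f(0)-\sum(-1)^kw_k(x_k-2)f_k, \label{eq:I1}\\
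g'(2)-g(2)+g(1)&=\tfrac14f(0)-\sum(-1)^kw_k(x_k-1)f_k, \label{eq:I2}\\
\frac{g(x)}{(x-1)(x-2)}&=\frac{f(0)}{2x}-\frac{g(1)}{x-1}+\frac{g(2)}{x-2}\notag\\
&\qquad+\sum(-1)^kw_k\frac{(x_k-1)(x_k-2)}{x-x_k}f_k. \label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
Divide $g(z)$ by $(z-1)^2(z-2)$, by $(z-1)(z-2)^2$, and by $(z-1)(z-2)(z-x)$, respectively. Each quotient is $O(|z|^{-3/2})$ on the circles, so its residues add up to zero.
\end{proof}

Suppose that $f$ satisfies (\ref{eq:val}). The real parts of (\ref{eq:I1}) and of $\bar v$ times (\ref{eq:I2}) are
\begin{equation} \label{eq:two}
\begin{aligned}
h_1\Re f'(1)&=\Lambda_1(y)+\sum(-1)^kw_k(x_k-2)\Re f_k,\\
h_2\Re\big(\bar vf'(2)\big)&=\Lambda_2(y)-\sum(-1)^kw_k(x_k-1)\Re(\bar vf_k),
\end{aligned}
\end{equation}
where
$$
\Lambda_1(y)=\big(h_2+\tfrac12\big)y-h_1u_1,\qquad \Lambda_2(y)=\tfrac14-\tfrac12y^2-h_1y+h_2\big(\tfrac32-u_2\big).
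$$

Choose positive \emph{weights} $\rho_k$ such that $\rho_k/x_k$ is bounded away from $0$ and $\infty$. Define
\begin{gather*}
P=\sum\frac{w_k(x_k-2)^2}{\rho_k},\qquad S=\sum\frac{w_k(x_k-1)(x_k-2)}{\rho_k},\\
R=\sum\frac{w_k(x_k-1)^2}{\rho_k},\qquad N=\sum w_k\rho_k,\qquad W=h_2+\tfrac12+S.
\end{gather*}
Note that $0<P<S<R$. These numbers determine a quadratic polynomial
\begin{equation} \label{eq:E}
\begin{aligned}
E(s,y)&=2s\Lambda_1(y)+2\Lambda_2(y)-Ps^2+2Ssy-R-N\\
&=-Ps^2+2Wsy-y^2-2h_1u_1s-2h_1y+\tfrac12+h_2(3-2u_2)-R-N,
\end{aligned}
\end{equation}
which depends only on the nodes and the weights.

\begin{prop} \label{prop:basic}
Let $f$ be admissible and satisfy (\ref{eq:val}) and (\ref{eq:der}). For $s\in\R$, let $q(x)=v(x-1)-s(x-2)$. Then
\begin{equation} \label{eq:basic}
E(s,y)+\sum w_k\rho_k\bigg(1-|f_k|^2+\Big|f_k-(-1)^k\frac{q(x_k)}{\rho_k}\Big|^2\bigg)=0.
\end{equation}
In particular, if $|f_k|\le1$ for all $k$, then $E(s,y)\le0$ for all $s$.
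\end{prop}

\begin{proof}
By (\ref{eq:two}),
\begin{equation} \label{eq:lin}
\sum(-1)^kw_k\Re\big(\overline{q(x_k)}f_k\big)=s\Lambda_1(y)+\Lambda_2(y).
\end{equation}
Also $\sum w_k|q(x_k)|^2/\rho_k=Ps^2-2Ssy+R$. It remains to expand the square.
\end{proof}

Call $f$ \emph{alternating} if it is as in Proposition \ref{prop:basic}, $v\notin\R$, and for some $s$
$$
f_k=(-1)^k\frac{q(x_k)}{|q(x_k)|}\quad\text{for all } k\ge3.
$$
For such a function we always use the weights $\rho_k=|q(x_k)|$; note that $\rho_k\ge|\Im v|(x_k-1)$. An alternating function is \emph{balanced} if $Ws=h_1+y$.

The next lemma is what overcomes the lack of convexity.

\begin{lemma} \label{lm:saddle}
If $f$ is alternating and balanced, with parameters $s,y$, then $E(s+e,y+e)\ge e^2$ for all $e\in\R$.
\end{lemma}

\begin{proof}
By (\ref{eq:basic}), $E(\cdot,y)\le0$, with equality at $s$. Hence $E$ and $\partial_sE$ vanish at $(s,y)$. So does $\partial_yE=2(Ws-y-h_1)$. Therefore
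$$
E(s+e,y+e)=(2W-P-1)e^2=(2h_2+2S-P)e^2\ge e^2. \qedhere
$$
\end{proof}

\begin{lemma} \label{lm:bal}
If $f$ is alternating, and $\Im(\bar qf)=c\,(x-1)(x-2)\,\omega$ on $\R$ for a constant $c$, then $f$ is balanced.
\end{lemma}

\begin{proof}
Let $\nu=\Im v$. Evaluating at $x=0$, we find $2c=\Im(\bar v^2-2s\bar v)$, that is, $c=(s-y)\nu$. The imaginary part of (\ref{eq:I1}) is $h_2\nu-\Im g'(1)=\frac12\nu-S\nu$, so $\Im g'(1)=(W-1)\nu$.

Now differentiate the identity $\Im(\bar qg)=c(x-1)(x-2)/x$ at $x=1$. This gives $-h_1\nu+s(W-1)\nu=-(s-y)\nu$, that is, $Ws=h_1+y$.
\end{proof}

\section{A test for global optimality} \label{sect:test}

Let $\Omega$ be a regular CZ pulse, normalized by $\varphi(T/2)=0$. We call it a \emph{Chebyshev pulse} if it has the following two properties.
\begin{itemize}
\item[(a)] The curvature satisfies (\ref{eq:ring}), and $\kappa(T-t)=\kappa(t)$, $\kappa(0)=0$, $\dot\kappa(0)\ne0$.
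\item[(b)] The zeros of $B$ are real and simple, and they are $1=x_1<2=x_2<x_3<\cdots$. The values of $F=\Re(pA)$ at $x_2,x_3,x_4,\dots$ alternate in sign, where $p$ is as in (\ref{eq:lax}).
\end{itemize}
Thus the front track is a symmetric arc of a buckled ring between two inflection points, and $1$ and $\sqrt2$ are the two smallest positive couplings for which the pulse returns the population to the initial state.

\begin{thm} \label{thm:test}
A Chebyshev pulse of duration $T$ is, up to equivalence, the only CZ pulse of duration at most $T$.
\end{thm}

\begin{proof}
Take $x_3,x_4,\dots$ as the nodes. Then $B$ is a constant multiple of $(x-1)(x-2)\omega$.

By Lemma \ref{lm:asym}, with Rouch\'e's theorem and Cauchy's estimates, $x_k$ is comparable with $k^2$, and $|B'(x_k)|$ with $1/x_k$. So $m_k$ is comparable with $x_k^2$, and $\sum w_kx_k<\infty$. By the same lemma, $|\lambda B|\ge C^{-1}e^{T|\Im\lambda|/2}$ on the circles $|\lambda|=(2k+1)\pi/T$ for large $k$. Hence the amplitude of every pulse of duration $T$ is admissible.

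At a zero $x_k$ of $B$ we have $|A|=1$, and $pA$ is real by (\ref{eq:lax}). So $\overline{p(x_k)}=F(x_k)A(x_k)$. Set
$$
f=\overline{A(1)}A,\qquad q=\overline{A(1)}\,p^*/F(2).
$$
Then $q(x_k)=f(x_k)F(x_k)/F(2)$ for all $k\ge1$. In particular, $q(2)=v$ and $s=q(1)$ is real, so $q=v(x-1)-s(x-2)$.

The root of $q$ is not real because $\dot\kappa(0)\neq0$, and therefore $v\notin\R$. By (b), $f$ is alternating. By (\ref{eq:lax}), $\Im(\bar qf)=\Im(pA)/F(2)$ is a constant multiple of $B$. So $f$ is balanced, by Lemma \ref{lm:bal}.

Now let $\tilde\Omega$ be any CZ pulse of duration at most $T$, extended by zero to $[0,T]$. Let $\tilde f,\tilde v,\tilde y$ be its data, and let $e=\tilde y-y$. Proposition \ref{prop:basic} and Lemma \ref{lm:saddle} give
$$e^2\le E(s+e,\tilde y)\le0.$$
Hence $\tilde y=y$ and, after conjugating $\tilde\Omega$ if needed, $\tilde v=v$. The sum in (\ref{eq:basic}) for $\tilde f$ must then vanish, so $\tilde f_k=f_k$ for all $k$. By (\ref{eq:I3}), $\tilde f=f$. Thus $\tilde A=A$, and Lemma \ref{lm:det} finishes the proof.
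\end{proof}

\section{The polynomial problem} \label{sect:poly}

It is not clear yet that Chebyshev pulses exist. In this section we construct their polynomial analogs.

\begin{prop} \label{prop:poly}
For every $n\ge6$ there are nodes $\frac52<x_3<\dots<x_n=L$ and a balanced alternating polynomial $f$ of degree at most $n$ such that
\begin{equation} \label{eq:pell}
1-ff^*=Cx\Big(1-\frac xL\Big)\bigg[(x-1)(x-2)\prod_{k=3}^{n-1}\Big(1-\frac x{x_k}\Big)\bigg]^2,\qquad C>0.
\end{equation}
Moreover, $\Im v>0$, $0<y<\frac{35}{36}$, $0<s<2$, and $u_2<2$.
\end{prop}

\begin{proof}
\emph{Step 1: an extremal problem.} Let $c=12/5$ and $y_1=1-6^{-n}$. Consider the polynomials of degree at most $n$ that satisfy (\ref{eq:val}) for some $v=y+i\sqrt{1-y^2}$ with $0\le y\le y_1$, and for which
\begin{equation} \label{eq:relax}
\Re f'(1)=0,\qquad \Re\big(\bar vf'(2)\big)\le0.
\end{equation}
For $L>c$, let $\Phi(L)$ be the minimum of $\max_{[c,L]}|f|$ over this class.

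By compactness, the minimum is attained and $\Phi$ is continuous. The class contains a polynomial vanishing at $c$, so $\Phi(L)<1$ for $L$ near $c$. It is closed and contains no constants, so $\Phi(L)\to\infty$ as $L\to\infty$. Fix $L$ with $\Phi(L)=1$, and a minimizer $f$.

\emph{Step 2: at most $n-2$ contact points.} Let $Z=\{x\in[c,L]:|f(x)|=1\}$. The nonzero polynomial $\Delta=1-ff^*$ has degree at most $2n$. It has a zero at $0$, a double zero at $1$, a zero at $2$, and double zeros at the points of $Z\cap(c,L)$. If $c\notin Z$, this gives at least $2|Z|+3$ zeros.

If $c\in Z$, then $\Delta$ has at least three zeros in $[2,c]$. Indeed, either $2$ is a double zero, or $\Delta$ is positive just to the right of both $2$ and $c$, and so has an even number of zeros in $(2,c]$. Again there are at least $2|Z|+3$ zeros. Hence $|Z|\le n-2$.

Adding points of $[c,L]$ if needed, enlarge $Z$ to a system of nodes $x_3<\dots<x_n$.

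\emph{Step 3: the multipliers.} A polynomial satisfying (\ref{eq:val}) is determined by $y$ and the arbitrary complex numbers $f_3,\dots,f_n$. In these coordinates the constraints (\ref{eq:relax}) are given by (\ref{eq:two}).

Apply F.~John's multiplier rule \cite{Jo} to the minimax problem. It gives numbers $\nu_k\ge0$, $r\ge0$, and $s\in\R$, not all zero, with the following properties. We have $\nu_k=0$ if $x_k\notin Z$, and $r=0$ if the inequality in (\ref{eq:relax}) is strict. The function
$$
\mathcal L=\tfrac12\sum\nu_k|f_k|^2+s\Lambda_1(y)+r\Lambda_2(y)-\sum(-1)^kw_k\Re\big(\overline{q(x_k)}f_k\big),
$$
where $q=rv(x-1)-s(x-2)$, is stationary in the $f_k$. Its derivative $D=\partial_y\mathcal L$ satisfies
\begin{equation} \label{eq:sign}
D\ge0\ \text{ if } y<y_1,\qquad D\le0\ \text{ if } y>0.
\end{equation}

Stationarity means that $\nu_kf_k=(-1)^kw_kq(x_k)$. So $(r,s)\ne(0,0)$. Since $v\notin\R$, no $q(x_k)$ vanishes. Therefore all the nodes belong to $Z$, and
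$$f_k=(-1)^kq(x_k)/\rho_k,\qquad \rho_k=|q(x_k)|.$$
Use these weights, and write $W_r=h_2+\frac12+rS$. The first constraint and the definition of $D$ become
\begin{equation} \label{eq:stat}
yW_r=h_1u_1+sP,\qquad D=sW_r-r(h_1+y).
\end{equation}

\emph{Step 4: $y>0$ and $r>0$.} If $y=0$, then $D\ge0$, so $s\ge0$, contradicting the first equation in (\ref{eq:stat}). Hence $y>0$ and $D\le0$.

Suppose that $r=0$. Then $s<0$ and $D<0$, so $y=y_1$. Also $f_k=(-1)^k$, and the first constraint reads $\Lambda_1(y_1)=-\sum w_k(x_k-2)$. On the other hand, (\ref{eq:I1}) for the constant function $1$ gives
$$\Lambda_1(1)=1-\sum(-1)^kw_k(x_k-2)\ge1+\Lambda_1(y_1).$$
So $(h_2+\frac12)6^{-n}\ge1$. But $x_k/(x_k-2)\le6$, hence $2h_2\le6^{n-2}$, a contradiction.

We may therefore normalize $r=1$. Then (\ref{eq:der}) holds, $f$ is alternating, $W_r=W$, and the second constraint reads $\Lambda_2(y)=R-syS$.

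\emph{Step 5: $sy<1$.} This is clear if $s\le0$, so let $s>0$. By (\ref{eq:stat}),
$$sW\le h_1+y,\qquad yW\le h_1u_1+sS.$$
The function $1/\omega$ is convex on $(0,x_3)$, being a product of log-convex functions. Comparing it at $x=2$ with its tangent line at $x=1$, we get $h_1+h_1u_1\le2h_2$. Adding the three inequalities gives
$$
(s+y-2)h_2+\tfrac12(s-y)+yS\le0.
$$
If $s+y\ge2$, the left side is positive. Hence $s+y<2$, and $sy<1$.

\emph{Step 6: the artificial bounds are not attained.} By Step 5, $\Lambda_2(y)=R-syS>0$. It follows that $h_2(u_2-\frac32)<\frac14\le\frac12h_2$, so $u_2<2$. In particular, $x_3>\frac52>c$, and $h_1\le e^{u_1}<8$.

The function $h$ is also convex on $(0,x_3)$, so
$$\Lambda_2(1)=-\tfrac14-\big(h'(2)-h(2)+h(1)\big)\le-\tfrac14.$$
Therefore
$$0<\Lambda_2(y)=\Lambda_2(1)+(1-y)\Big(h_1+\frac{1+y}2\Big)\le-\tfrac14+9(1-y),$$
and $y<\frac{35}{36}<y_1$. By (\ref{eq:sign}), $D=0$. So $f$ is balanced, and $0<s<2$.

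Finally, $\Delta$ has a zero at $0$, double zeros at $1,2,x_3,\dots,x_{n-1}$, and a zero at $x_n$. These are $2n$ zeros, so there are no others. Since $x_n$ is a simple zero, $x_n=L$. This gives (\ref{eq:pell}).
\end{proof}

\section{Uniqueness of the fastest pulse} \label{sect:uniq}

\begin{thm} \label{thm:main}
Up to equivalence, there is exactly one shortest CZ pulse. A CZ pulse is the shortest if and only if it is equivalent to a Chebyshev pulse.
\end{thm}

\begin{proof}
By Theorem \ref{thm:test}, it suffices to show that a shortest CZ pulse $\Omega$ is equivalent to a Chebyshev pulse. It is regular by Proposition \ref{prop:geod}. Let $f=\overline{A(1)}A$ and $v=f(2)$. We may assume that $\Im v\ge0$ and $\varphi(T_*/2)=0$.

Denote the objects of Proposition \ref{prop:poly} by $f^{(n)},L_n,v_n,y_n,s_n,q_n$. We omit the index $n$ on the nodes and on the quantities computed from them.

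The bound $u_2<2$ shows that $L_n\to\infty$, and that $u_1,h_1,h_2$ are bounded. So is $N=s_n\Lambda_1(y_n)+\Lambda_2(y_n)$, see (\ref{eq:lin}). Since $\Im v_n$ is bounded away from zero, $x_k-1\le C\rho_k$ with $C$ independent of $k$ and $n$. Hence $S\le C^2N$ is bounded, and $s_n=(h_1+y_n)/W$ is bounded away from zero.

\emph{Step 1: $\liminf 4n/\sqrt{L_n}\ge T_*$.} By (\ref{eq:pell}) and Corollary \ref{cor:stair}, there is an $(n,L_n)$-staircase with the amplitude $-v_nf^{(n)}\big(L_n\sin^2(\lambda/\sqrt{L_n})\big)$. It takes the values $-v_n$ and $-v_n^2$ at points $\lambda$ that tend to $1$ and $\sqrt2$. If a subsequence of the durations $4n/\sqrt{L_n}$ tends to a finite limit $T'$, then a weak-$*$ limit of these staircases is a CZ pulse of duration $T'$. So $T'\ge T_*$.

\emph{Step 2: $f^{(n)}\to f$.} By Step 1, we can approximate $\Omega$ by $(n',L_n)$-staircases with $n'\le n$ and durations tending to $T_*$. Corollary \ref{cor:stair} then gives polynomials $\tilde f^{(n)}$ of degree at most $n$, bounded by $1$ on $[0,L_n]$, that converge to $f$ locally uniformly in $\C$.

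They satisfy (\ref{eq:val}) and (\ref{eq:der}) up to $o(1)$. These conditions enter (\ref{eq:two}) with bounded coefficients. So (\ref{eq:basic}) holds for $\tilde f^{(n)}$ up to $o(1)$, for the nodes and weights of $f^{(n)}$ and for
$$\tilde q_n=v(x-1)-(s_n+e_n)(x-2),\qquad e_n=y-y_n.$$
By Lemma \ref{lm:saddle},
$$
e_n^2+\sum w_k\rho_k\Big|\tilde f^{(n)}(x_k)-(-1)^k\frac{\tilde q_n(x_k)}{\rho_k}\Big|^2\to0.
$$
Hence $v_n\to v$, and $|\tilde q_n(x_k)-q_n(x_k)|/\rho_k\to0$ uniformly in $k$. Since $N$ is bounded, the Cauchy--Schwarz inequality gives
$$
\sum w_k(x_k-1)\big|\tilde f^{(n)}(x_k)-f^{(n)}(x_k)\big|\to0.
$$
Apply (\ref{eq:I3}) to $\tilde f^{(n)}-f^{(n)}$. Both $|\omega(x)|$ and $|(x_k-2)\omega(x)/(x-x_k)|$ are at most $e^{2|x|}$, so this difference tends to zero locally uniformly.

\emph{Step 3: the zeros of $B$.} Pass to a subsequence along which $s_n\to s>0$ and each node converges in $[\frac52,\infty]$. From now on, $x_k$ denotes the limit. Let $q=\lim q_n$. Its root is not real, since $s\ne0$ and $v\notin\R$.

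By (\ref{eq:pell}) and Hurwitz's theorem, the zeros of $xBB^*=1-ff^*$ are $0$, and the points $1$, $2$, and the finite $x_k$, each counted twice. By Lemma \ref{lm:asym}, $B$ has infinitely many zeros, so all the $x_k$ are finite. Moreover,
\begin{equation} \label{eq:altlim}
f(x_k)=(-1)^kq(x_k)/|q(x_k)|,\qquad k\ge2,
\end{equation}
where $x_2=2$. So consecutive $x_k$ are distinct, and the zeros of $B$ are as required in (b).

\emph{Step 4: the remaining conditions.} The reversed pulse has the same amplitude as $\Omega$. By Lemma \ref{lm:det}, it is a constant multiple of $\Omega$, so $\kappa(T_*-t)=\kappa(t)$. In view of Proposition \ref{prop:geod}, Proposition \ref{prop:lax} applies, and $pA$ is real at every $x_k$.

By (\ref{eq:altlim}), the quadratic polynomial $A(1)\,p\,q$ is then real at infinitely many real points, so it has real coefficients. Hence $A(1)\,p$ is a nonzero real multiple of $q^*$. In particular, the root of $p$ is not real, that is, $\dot\kappa(0)\ne0$. Also $F=\Re(pA)$ is a nonzero multiple of $\Re(\bar qf)$, and it alternates in sign by (\ref{eq:altlim}).
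\end{proof}

\section{An explicit lower bound} \label{sect:bound}

Proposition \ref{prop:basic} holds for any nodes and weights, so a good guess gives a good bound. Lemma \ref{lm:asym} suggests taking shifted squares as the nodes. Then all the sums are elementary.

\begin{thm} \label{thm:bound}
Every CZ pulse has duration greater than $2\pi/\sqrt{0.6816}$. In particular, $T_*>7.6105$.
\end{thm}

\begin{proof}
Let $\varepsilon=0.6816$ and $z(x)=(x+0.3)/\varepsilon$, and take the nodes $x_k=\varepsilon k^2-0.3$, $k\ge3$. Then
$$
\omega(x)=\frac{\Pi(z(x))}{\Pi(z(0))},\qquad \Pi(z)=\frac{4\sin\pi\sqrt z}{\pi\sqrt z\,(1-z)(4-z)},
$$
and
$$
m_k=\varepsilon\,\Pi(z(0))\,\frac{k^2(k^2-1)(k^2-4)}{2x_k},\qquad u_j=-\frac{\omega'(j)}{\omega(j)}.
$$
The amplitude of every pulse of duration $2\pi/\sqrt\varepsilon$ is admissible, as one sees on the circles $|z|=(k+\frac12)^2$.

Choose the weights $\rho_k=\frac56(x_k-1)$. Then $P=\frac65J_1$, $S=\frac65J_2$, and $R+N=\frac{61}{30}J_3$, where
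$$
J_j=\sum_{k\ge3}\frac{m_k}{(x_k-1)^{4-j}(x_k-2)^{j-1}},\qquad j=1,2,3.
$$
The function $G(x)=\cos\pi\sqrt{z(x)}$ is admissible, and $G(x_k)=(-1)^k$. Let $g=hG$. Summing the residues of $g/(x-1)^3$, and using (\ref{eq:I1}) and (\ref{eq:I2}), we obtain
\begin{gather*}
J_1=G(0)-\tfrac12g''(1),\qquad J_2=\tfrac12G(0)+g'(1)+g(1)-g(2),\\
J_3=\tfrac14G(0)-g'(2)+g(2)-g(1).
\end{gather*}
Here are the values, each with an error less than $10^{-5}$:
$$
\begin{array}{lll}
\Pi(z(0))=0.83879,\ &G(0)=-0.49117,\ &g''(1)=-2.06618,\\
g(1)=-0.67741,&g'(1)=3.12223,&J_1=0.54192,\\
g(2)=1.59850,&g'(2)=1.48136,&J_2=0.60074,\\
h_1=1.85550,&u_1=0.64624,&J_3=0.67175,\\
h_2=1.83385,&u_2=0.72132.&
\end{array}
$$
Substituting into (\ref{eq:E}), we find that the coefficients of the polynomial $E(y+0.23,\,y)$ are within $10^{-4}$ of those of
$$
4.4592\,y^2-5.0032\,y+1.4041.
$$
The minimum of the latter exceeds $7\cdot10^{-4}$. Hence $E(y+0.23,\,y)>0$ for all $y\in[-1,1]$. By Proposition \ref{prop:basic}, no pulse of duration at most $2\pi/\sqrt\varepsilon$ is a CZ pulse.
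\end{proof}

\begin{rmrk}
The proof does not use Sections \ref{sect:test}--\ref{sect:uniq}. It needs only the growth of $A$, the data at $x=0,1,2$, and the inequality $|A|\le1$ at the nodes. By the proof of Theorem \ref{thm:test}, nothing is lost in this way: with the zeros of the optimal $B$ as the nodes, the same information determines $T_*$ exactly.
\end{rmrk}

\section{Concluding remarks} \label{sect:concl}

The 2-linkage supplied the geodesics, and links of all lengths supplied the means to compare them. Several questions remain.

\begin{itemize}
\item Theorem \ref{thm:test} is a test that can be applied to a computed extremal. We have not carried out a certified numerical check of condition (b) for the pulse of \cite{JP}. Such a check would identify it with the pulse of Theorem \ref{thm:main}, and would give $T_*$ to any precision.

\item We assumed that both atoms see the same laser. The numerics of \cite{JP} suggest that addressing them separately does not shorten the gate. In that case the amplitude depends on two coupling constants. Is there an interpolation formula in two variables that proves this?

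\item For a controlled phase other than $\pi$, Lemma \ref{lm:res} still gives lower bounds. However, the right sides of (\ref{eq:two}) no longer lead to a quadratic polynomial in $y$, and Lemma \ref{lm:saddle} does not apply. Is the shortest pulse still unique?

\item Three mutually blockaded atoms correspond to a ``spokewheel'' 3-linkage in the terminology of \cite{PT}, with the couplings $1,\sqrt2,\sqrt3$. Does the fastest three-qubit gate have an oscillation property similar to (b)?

\item A finite blockade replaces the two-level system of $|11\rangle$ by a three-level one, which is no longer a rescaled copy of the others. How does $T_*$ depend on the strength of the blockade?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev, Yu. Sachkov. \emph{Control theory from the geometric viewpoint.} Springer, Berlin, 2004.

\bibitem{2D} A. Ardentov, G. Bor, E. Le Donne, R. Montgomery, Yu. Sachkov. \emph{Bicycle paths, elasticae and sub-Riemannian geometry.} Nonlinearity 34 (2021), 4661--4683.

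\bibitem{AJP} F. Astolfi, S. Jandura, G. Pupillo. \emph{Pontryagin maximum principle for Rydberg-blockaded state-to-state transfers: a semi-analytic approach.} Preprint, 2025.

\bibitem{Be} C. Bennewitz. \emph{A proof of the local Borg--Marchenko theorem.} Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{Bo} R. Boas. \emph{Entire functions.} Academic Press, New York, 1954.

\bibitem{BLPT} G. Bor, M. Levi, R. Perline, S. Tabachnikov. \emph{Tire tracks and integrable curve evolution.} Int. Math. Res. Not. (2020), 2698--2768.

\bibitem{DLLS} Y. Dong, J. Larsen, L. Lin, R. Sarkar. \emph{Constrained minimax approximation for quantum signal processing.} arXiv:2608.30937.

\bibitem{Ev} S. Evered et al. \emph{High-fidelity parallel entangling gates on a neutral-atom quantum computer.} Nature 622 (2023), 268--272.

\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low, N. Wiebe. \emph{Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics.} Proc. STOC 2019, 193--204; full version, arXiv:1806.01838.

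\bibitem{Ja} D. Jaksch, J. Cirac, P. Zoller, S. Rolston, R. C\^ot\'e, M. Lukin. \emph{Fast quantum gates for neutral atoms.} Phys. Rev. Lett. 85 (2000), 2208--2211.

\bibitem{JP} S. Jandura, G. Pupillo. \emph{Time-optimal two- and three-qubit gates for Rydberg atoms.} Quantum 6 (2022), 712.

\bibitem{Jo} F. John. \emph{Extremum problems with inequalities as subsidiary conditions.} Studies and essays presented to R. Courant, Interscience, New York, 1948, 187--204.

\bibitem{Le} H. Levine et al. \emph{Parallel implementation of high-fidelity multiqubit gates with neutral atoms.} Phys. Rev. Lett. 123 (2019), 170503.

\bibitem{LYC} G. H. Low, T. Yoder, I. Chuang. \emph{Methodology of resonant equiangular composite quantum gates.} Phys. Rev. X 6 (2016), 041067.

\bibitem{MMLW} A. Majumdar, J. Martyn, Y. Liu, N. Wiebe. \emph{Analytic approach to quantum control using quantum signal processing.} arXiv:2606.26085.

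\bibitem{PT} R. Perline, S. Tabachnikov. \emph{Geometry of integrable linkages.} arXiv:2307.13839.

\end{thebibliography}

\end{document}
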